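\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{framed}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ngt}{\mathrm{neg}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Complexity of Exact Equilibria in First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-price auction with independent private values is a basic example of a game of incomplete information. Computing an exact equilibrium of a first-price auction is known to be {\bf FIXP}-complete when the bidders hold conflicting beliefs, but the case of a common prior was left open. We settle it for auctions with finitely many values and bids. Computing an exact mixed Bayes--Nash equilibrium ({\sc First-Price}) is {\bf FIXP}-complete, with independent values, a common prior, uniform tie-breaking and at most six values per bidder. In fact, the set of Nash equilibria of any three-player game is a coordinate projection of the set of equilibria of such an auction. It follows that locating an equilibrium to within any fixed distance below $1/2$ is as hard as the square-root sum problem, and that deciding whether some equilibrium obeys given bounds is $\exists\mathbb{R}$-complete. \\

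{\bf Keywords}: Bayes--Nash equilibrium, first-price auction, FIXP-completeness, fractional kernels, independent private values.
\end{abstract}

\section{Introduction}

The theory of first-price auctions goes back to Vickrey \cite{vickrey}. The highest bidder wins and pays her bid, so each bidder shades her bid by an amount that depends on how the others shade theirs. Equilibria exist under broad conditions \cite{nash,athey}, but formulas for them are known only in special cases. In this paper we show that the exact equilibria of these auctions are as complicated as those of arbitrary three-player games.

\subsection{First-Price Auctions}

An {\em auction} has $n\geqslant2$ bidders and a finite set of bids $0=b_0<b_1<\cdots$ in $[0,1]$. The value of each bidder is drawn independently from her own finitely supported distribution on $[0,1]$. These distributions are common knowledge. All numbers are rational and written in binary. Ties are broken uniformly at random.

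A {\em type} is a bidder together with one of her possible values. A {\em profile} gives each type a probability distribution on the bids. If bidder $i$ bids $b_t$, she wins with probability
\begin{equation}\label{eq:H}
H_i(t)=\int_0^1\prod_{j\neq i}\Big(\Pr[j\text{ bids less than }b_t]+r\cdot\Pr[j\text{ bids }b_t]\Big)\,dr .
\end{equation}
To see this, break ties by independent uniform lottery numbers and let $r$ be the number of bidder $i$. A profile is an {\em equilibrium} if each type $(i,v)$ uses only bids that maximize $(v-b_t)H_i(t)$.

\begin{framed}
\noindent{\sc First-Price} : Given an auction, find an equilibrium.
\end{framed}

\subsection{FIXP}

Exact equilibria may be irrational. The class {\bf FIXP} of Etessami and Yannakakis \cite{ey} consists of the search problems that reduce to finding a fixed point of a continuous map of a polytope to itself, where the map is given by a circuit with gates $+,-,\times,/,\max,\min$ and rational constants. A reduction transforms instances in polynomial time. Each coordinate of the solution it recovers is a rational affine function of one coordinate of the solution it is given. We write $\leq_P$ for such reductions. The following problem is FIXP-complete \cite{ey}.

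\begin{framed}
\noindent{\sc 3-Nash} : Given a three-player game in normal form with rational payoffs, find a Nash equilibrium.
\end{framed}

\subsection{Related Work and Our Contributions}

The closest earlier work is by Filos-Ratsikas, Giannakopoulos, Hollender, Lazos and Po\c{c}as \cite{fghlp}. For continuous values and finitely many bids, they proved that approximate equilibria are PPAD-complete and exact equilibria are FIXP-complete. Their reductions need {\em subjective} priors: two bidders may disagree about the distribution of a third. They singled out common priors as a major open problem.

The finite model used here was studied by Filos-Ratsikas, Giannakopoulos, Hollender and Kokkalis \cite{fghk}, who proved PPAD-completeness of approximate mixed equilibria under subjective priors. Chen, Chen, Cui, Pires and Stockwell \cite{cccps} proved it for a correlated common prior. For independent continuous values, Chen and Peng \cite{cp} proved PPAD-completeness when the tie-breaking rule is part of the input, and gave an approximation scheme for uniform tie-breaking. For identically distributed values there are efficient algorithms, although deciding the existence of approximate {\em pure} equilibria in the finite model is NP-hard \cite{sym}. Shimizu \cite{shimizu} proved a FIXP-completeness result for second-price auctions. We know of no earlier FIXP-hardness result for first-price auctions with a common prior.

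\begin{theorem}\label{thm:main}
{\sc First-Price} is FIXP-complete. More precisely, given a three-player game, one can construct in polynomial time an auction with at most six values per bidder, and select a type and a bid for each pure strategy of the game, with the following property. Reading off the probabilities with which the selected types place the selected bids maps the equilibria of the auction {\em onto} the Nash equilibria of the game.
\end{theorem}

All equilibria of our auctions are monotone and free of overbidding, so the theorem also holds if these conditions are imposed. Our proof uses atoms in the value distributions. It does not settle the version with atomless priors.

The plan of the proof resembles that of Kintali's work on Scarf's lemma \cite{kintali}. He passes through a game defined by fractional kernels and simulates arithmetic in it by small gadgets, following Daskalakis, Goldberg and Papadimitriou \cite{dgp}. From Chen and Peng \cite{cp} we take the device of giving every bidder value $0$ with probability close to $1$, which makes the auction nearly linear. We use this approximation to decide which bids are placed. The arithmetic itself has to be free of error, and for that we use (\ref{eq:H}) exactly.

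\section{Kernels and Splitter Networks}

\subsection{A Quadratic Kernel Problem}

Let $I(v)$ consist of a vertex $v$ of a digraph and its in-neighbors. A fractional kernel \cite{ah} has weights $z_v\geqslant0$ with $\sum_{u\in I(v)}z_u\geqslant1$ for all $v$. In the game of \cite{kintali}, each vertex makes its own weight as small as it can. Put $P_v(z)=1-\sum_{u\in I(v)}z_u$. Then domination and minimality amount to a sign condition on $P_v$. The next problem has a similar condition, with quadratic polynomials.

\begin{framed}
\noindent{\sc Quadratic Kernel} : Given integer polynomials $P_1,\dots,P_N$ of degree at most two in $N$ variables, find $z\in[0,1]^N$ such that, for all $p$, $P_p(z)>0$ implies $z_p=1$ and $P_p(z)<0$ implies $z_p=0$.
\end{framed}

\begin{lemma}\label{lem:kernel}
{\sc 3-Nash} $\leq_P$ {\sc Quadratic Kernel}. The solutions project onto the Nash equilibria.
\end{lemma}
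\begin{proof}
We may assume that the payoffs are integers in $[0,U]$ and that each player has at most $d$ strategies. Use a variable $x_{ia}$ for each strategy $a$ of player $i$, and one more variable $t_i$ for each player. Let $u_{ia}(x)$ be the bilinear expected payoff of $a$. It lies in $[0,Ud^2]$ on the unit cube. Give $x_{ia}$ the polynomial $u_{ia}(x)+1-(Ud^2+2)t_i$, and give $t_i$ the polynomial $\sum_ax_{ia}-1$.

Consider a solution. If $\sum_ax_{ia}>1$, then $t_i=1$ and all $x_{ia}$ vanish. If $\sum_ax_{ia}<1$, then $t_i=0$ and all $x_{ia}$ equal $1$. Both are absurd, so $x_i$ is a mixed strategy. If $x_{ia}>0$, its polynomial is non-negative. A better strategy would have a positive polynomial and hence probability $1$, which is impossible. So $x$ is a Nash equilibrium. Conversely, a Nash equilibrium becomes a solution when we set $(Ud^2+2)t_i=1+\max_au_{ia}(x)$.
\end{proof}

\subsection{Splitter Networks}

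Our gadgets are built from positive real variables $w_e$, called {\em wires}, and two kinds of equations. A {\em splitter} with parameter $\alpha\in(0,1)$ consists of three wires $I,L,R$ and two equations:
\begin{equation}\label{eq:split}
\log\frac{1-\alpha+\alpha w_I}{w_Iw_L}=0,\qquad\qquad \log\frac{1}{(1-\alpha+\alpha w_I)\,w_R}=0 .
\end{equation}
A {\em junction} is a set of one, two or three wires, with the equation
\begin{equation}\label{eq:junc}
\sum_e\log w_e=0 .
\end{equation}
We write $\Gamma_q$ for the left side of an equation $q$. It is strictly monotone in each wire that occurs in it, and it vanishes when all wires equal $1$.

A {\em network} is a family of splitters and junctions in which every wire lies in exactly one splitter and at most one junction. Thus a wire occurs in at most three equations. We also require the following order. The wires are the {\em sources} $0,1,\dots,N$ and further wires $e_1,\dots,e_M$. The equations are $q_1,\dots,q_M$ and the {\em tests} $r_1,\dots,r_N$. Equation $q_j$ contains $e_j$, and its other wires are sources or are among $e_1,\dots,e_{j-1}$. Test $r_p$ is a junction with a single wire, the {\em output} $o_p$.

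Suppose that all parameters lie in $[1/3,2/3]$. If the other wires of $q_j$ are within $x\leqslant1/100$ of $1$, then $q_j$ has a unique solution $w_{e_j}$, and it is within $4x$ of $1$. Hence, for source values near $1$, the equations $q_1,\dots,q_M$ determine all wires. We call the result the {\em evaluation} of the network. The tests need not hold in it.

\subsection{Our Approach}

Section \ref{sec:member} shows that {\sc First-Price} is in FIXP. Section \ref{sec:hard} shows that {\sc Quadratic Kernel} $\leq_P$ {\sc First-Price}.

Each wire will be a rescaled bidding probability. Each equation will say that some other type is indifferent between two bids. In the gadgets of \cite{kintali}, inputs do not feel outputs. In an auction they do: the type that enforces an equation pushes back on its wires, as a Lagrange multiplier would. The push is governed by the transposed derivative of the network, but at {\em different} splitter parameters, because the two bidders in a tie see different weights. We exploit this mismatch. To the $p$-th output we add a term that is identically zero at the true parameters and has a nonzero derivative at the others. As a result, the $p$-th test pushes only on the $p$-th source, up to a negligible error.

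\section{Reduction to a Fixed Point Problem}\label{sec:member}

\begin{lemma}\label{lem:member}
{\sc First-Price} is in FIXP.
\end{lemma}
\begin{proof}
Let $x_{at}$ be the probability that type $a$ bids $b_t$, and let $u_{at}(x)$ be its utility for that bid. Expanding the product in (\ref{eq:H}) in powers of $r$, one factor at a time, gives a polynomial-size circuit for $u_{at}$. Put $g_{at}=\max\{0,u_{at}-\sum_sx_{as}u_{as}\}$. Nash's map $x_{at}\mapsto(x_{at}+g_{at})/(1+\sum_sg_{as})$ sends the product of simplices to itself, and its fixed points are the equilibria \cite{nash}.
\end{proof}

\section{Proof of FIXP-completeness}\label{sec:hard}

Fix an instance $P_1,\dots,P_N$ of {\sc Quadratic Kernel}. Let
\[
Q_p(X_0,\dots,X_N)=X_0^2\,P_p(X_1/X_0,\dots,X_N/X_0).
\]
This is a homogeneous quadratic polynomial with integer coefficients.

\subsection{Gadgets}

\begin{lemma}\label{lem:gadgets}
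In polynomial time one can construct a network, with each splitter marked {\em ordinary} or {\em special}, that has the following property for all $\alpha,\beta\in[1/3,2/3]$. Give the ordinary splitters the parameter $\alpha$ and the special ones the parameter $\beta$. Then the evaluation at source values $w_p=1+X_p$ near $1$ satisfies
\[
w_{o_p}=1+Q_p(X)+(\alpha-\beta)X_p\qquad(1\leqslant p\leqslant N).
\]
\end{lemma}
\begin{proof}
We use two more coordinates for a value $w$, namely $X=w-1$ and $Z=(w+1)/(w-1)=1+2/X$. The map $w\mapsto1/w$ is $Z\mapsto-Z$, and the map $X\mapsto-X$ is $Z\mapsto2-Z$. The identities that we verify in $Z$ are identities between linear fractional maps, so they also hold at $w=1$. The equations (\ref{eq:split}) become
\[
(1-\alpha)Z_L=-Z_I-\alpha,\qquad \alpha Z_R=1-\alpha-Z_I .
\]

A {\em signal} is a wire that has been determined and lies in no junction so far. To {\em feed} a signal to a new splitter at its wire $A$, we form a junction of the signal and $A$. This makes $w_A$ the reciprocal of the signal. The two equations of the splitter then determine its other two wires, one after the other, and these are new signals. This procedure respects the order required of a network. Let $f_{AB}$ be the map from the signal fed at $A$ to the wire $B$. In the coordinate $Z$,
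\[
f_{IL}=\frac{Z-\alpha}{1-\alpha},\qquad f_{IR}=\frac{Z+1-\alpha}{\alpha},\qquad f_{LR}=\frac{1-(1-\alpha)Z}{\alpha},
\]
\[
f_{LI}=(1-\alpha)Z-\alpha,\qquad f_{RI}=\alpha Z+1-\alpha .
\]
All splitters are ordinary until the last step.

\medskip\noindent{\bf Negation and Reciprocal} : The composition $\ngt=f_{RI}\circ f_{LR}\circ f_{IL}$ is $Z\mapsto2-Z$, which is $X\mapsto-X$. Next, $f_{RI}\circ f_{IR}$ is $Z\mapsto Z+2-2\alpha$, and $f_{LI}\circ f_{IL}$ is $Z\mapsto Z-2\alpha$. Therefore
\[
\inv=f_{LI}\circ f_{IL}\circ\ngt\circ f_{RI}\circ f_{IR}
\]
is $Z\mapsto-Z$, which is $w\mapsto1/w$.

\medskip\noindent{\bf Scaling and Copying} : We have $f_{AB}^{-1}=\inv\circ f_{BA}\circ\inv$, so the inverse maps are available too. The map $f_{IL}$ multiplies $X$ by $1-\alpha$, and $f_{RI}$ divides $X$ by $\alpha$. So we can multiply and divide $X$ by each of these two numbers. To copy a signal, feed it at $I$, then apply $f_{IL}^{-1}$ to $L$ and $f_{IR}^{-1}$ to $R$.

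\medskip\noindent{\bf Arithmetic} : Put two signals $w,w'$ in one junction with the entry wire of an $\inv$ gadget. The gadget returns $1/(ww')$, and a second $\inv$ gives $ww'$. Given signals $1+X$ and $1+Y$, form $u=1+X/(1-\alpha)$ and $v=1+Y/\alpha$. Then
\[
u\cdot\big(1+\alpha(v/u-1)\big)=1+X+Y ,
\]
and the left side uses only operations that we already have. So we can add in the coordinate $X$. We can multiply because $XY=\big((1+X)(1+Y)-1\big)-X-Y$. Multiplication by an integer is done by repeated doubling and adding.

\medskip\noindent{\bf Sources and Outputs} : For each source, take an $\inv$ gadget and leave its entry wire out of all junctions. This wire is the source. The gadget behaves as if it were fed $1/w_p$, so it returns the signal $w_p$. From copies of these signals, compute
\[
Q_p(X)+(1-\beta)X_p-(1-\alpha)X_p ,
\]
where the middle term is produced by the map $f_{IL}$ of a single special splitter. The resulting signal is $o_p$, and we place it alone in a junction $r_p$. The network has polynomial size, and its shape does not depend on $\alpha$ or $\beta$.
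\end{proof}

\subsection{Slots and Costs}

We first design a linear model of the auction. There is one bidder for each wire, one for each junction and one for each splitter. The positive bids are indexed by {\em slots} $t=1,2,\dots$. Each slot has one or two {\em owners}. An owner $i$ of $t$ has a {\em weight} $m_{it}>0$, and $m_{it}=0$ for all other bidders. Each slot also has a {\em toll} $g_t>0$. Put
\[
m_t=\sum_im_{it},\qquad c_t=\sum_{u\leqslant t}g_u,\qquad a_i(t)=\sum_{j\neq i}\Big(\sum_{u<t}m_{ju}+\frac12m_{jt}\Big).
\]
The {\em score} of slot $t$, for bidder $i$ with value $v$, is $v\,a_i(t)-c_t$.

Let $K$ be the number of splitters. Put $V_k=1000^k$ and $V=4V_K$. The slots form a {\em head} followed by a {\em tail}.

\medskip\noindent{\bf The Head} : It begins with one slot for each wire that lies in no junction. Then comes a block for each junction. The block consists of a slot of the junction's bidder, one slot for each wire of the junction, and a second slot of the junction's bidder. Every head slot has one owner. If there are $h$ head slots, then slot $t\leqslant h$ has weight $V^{2(h-t+1)}$.

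\medskip\noindent{\bf The Tail} : It has five consecutive slots for each splitter $k=1,\dots,K$, as follows. Here $D$ is the bidder of the splitter, and $\kappa$ is $2$ for an ordinary splitter and $3$ for a special one.
\[
\begin{array}{l|ccccc}
\text{position}&1&2&3&4&5\\\hline
\text{owners (weights)}&D\ (8)&L\ (2)&D\ (\kappa),\ I\ (2)&R\ (2)&D\ (1)\\
\text{toll}/V_k&1/4&2&2&6&2
\end{array}
\]

A {\em link} is a triple $(i,s,s')$ in which $s<s'$ are successive slots among those owned by $i$. Each wire has one link, from the head to the tail. Each junction has one link. A splitter's bidder has two links, which we identify, in order, with the two equations (\ref{eq:split}). So the links correspond to the wires and the equations.

Each link has a {\em nominal value} $\theta\in[1,V]$. It is $1$ for a junction. In splitter $k$ it is $\frac43V_k$ and $\frac83V_k$ for the two links of $D$, and $\frac34V_k$, $\frac32V_k$, $\frac72V_k$ for the wires $L$, $I$, $R$.

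It remains to define the head tolls. Let $g_1=1$, and define $g_{t+1}$ for $t=h-1,\dots,1$ in this order. If $t$ is the second slot of a junction's bidder, let $g_{t+1}=2m_{t+1}$. Otherwise $t$ is the lower end of a link $(i,t,t')$ with nominal value $\theta$, and we let
\begin{equation}\label{eq:toll}
g_{t+1}=\theta\big(a_i(t')-a_i(t)\big)-\sum_{u=t+2}^{t'}g_u .
\end{equation}
This gives the two ends of the link equal scores.

\begin{lemma}\label{lem:score}
All tolls are positive. For every link $(i,s,s')$ with nominal value $\theta$, the maximizers of $\theta a_i(t)-c_t$ are exactly $s$ and $s'$.
\end{lemma}
\begin{proof}
We first show, by downward induction on $t\leqslant h$, that the tolls after $t$ are positive and that
\begin{equation}\label{eq:tail}
\sum_{u>t}m_u\leqslant\frac{m_t}{10},\qquad\sum_{u>t}g_u\leqslant\frac{m_t}{10}.
\end{equation}
For $t=h$ the sums are at most $18K$ and $13V_K$, while $m_h=V^2$. Let $t<h$. In (\ref{eq:toll}) we have $t'\geqslant t+2$, so $a_i(t')-a_i(t)$ lies between $m_{t+1}$ and $1.1m_{t+1}$. Hence, under either rule, $0<g_{t+1}\leqslant2Vm_{t+1}$. Since $m_t=V^2m_{t+1}$, this gives (\ref{eq:tail}).

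Now fix a link. Let $t<s'$ be a head slot not owned by $i$. Moving from $t$ to $s'$ raises $\theta a_i$ by at least $m_t/2$ and raises the cost by at most $m_t/10$. So $t$ is not a maximizer.

Suppose that $i$ is a junction's bidder and $t>s'$. If $s'<h$, then moving from $s'$ to $t$ gains at most $1.1m_{s'+1}$ and costs at least $2m_{s'+1}$. If $s'=h$ and $t$ lies in splitter $k$, the move gains at most $18k$ and costs at least $V_k/4$. In both cases $t$ is not a maximizer. This proves the lemma for junctions.

Suppose that $s'$ lies in splitter $k$, so that $\frac34V_k\leqslant\theta\leqslant\frac72V_k$. Let $t$ lie in splitter $l\neq k$. If $l>k$, then moving from $s'$ to $t$ gains at most $63(l-k+1)V_k$, which is less than the cost $V_l/4$ of entering splitter $l$. If $l<k$, move from $t$ to the first slot of splitter $k$. This raises $a_i$ by at least $1/2$, so it gains at least $\frac38V_k$, and it costs less than $0.27V_k$. In both cases $t$ is not a maximizer.

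Finally, here are the scores inside splitter $k$, divided by $V_k$ and measured from position $1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|ccccc}
\text{bidder}&\theta/V_k&1&2&3&4&5\\\hline
D&4/3&\mathbf{0}&-2/3&\mathbf{0}&-10/3&-4\\
D&8/3&0&2/3&\mathbf{4}&10/3&\mathbf{4}\\
L&3/4&0&\mathbf{1}&(3\kappa-2)/8&(3\kappa-19)/4&(6\kappa-45)/8\\
I&3/2&0&11/2&\boldsymbol{(20+3\kappa)/4}&(2+6\kappa)/4&(3+6\kappa)/4\\
R&7/2&0&31/2&(82+7\kappa)/4&\boldsymbol{(72+14\kappa)/4}&(71+14\kappa)/4
\end{array}
\]
For $\kappa\in\{2,3\}$ the maxima are exactly the bold entries. For a wire, (\ref{eq:toll}) gives its head slot the same score as its tail slot.
\end{proof}

Raising the value slightly from $\theta$ makes $s'$ the unique maximizer, and lowering it slightly does the same for $s$. So we can give each pair of a slot and an owner an {\em anchor value} for which that slot is the unique maximizer. For a bidder's first slot take $(1-\eta)\theta$, where $\theta$ belongs to the link leaving it. For her other slots take $(1+\eta)\theta$, where $\theta$ belongs to the link entering it.

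All data are rationals of polynomial length. Hence we can choose $\eta$, and a number $\gamma>0$, both of polynomial length, so that the following holds. For each anchor value and each nominal value $v$, every slot that does not maximize $a_i(t)-c_t/v$ falls short of the maximum by at least $\gamma$.

\subsection{The Auction}

The auction depends on a small rational $\lambda>0$. We write $O^*(f)$ for a quantity of absolute value at most $Cf$, where $C$ does not depend on $\lambda$ and is at most exponential in a fixed polynomial of the input length. In particular $1/\gamma$, $1/\eta$ and $10^M$ are $O^*(1)$. All the estimates below hold once $\lambda$ is smaller than the reciprocal of such a constant, so $\lambda$ can be chosen with polynomial length.

The bids are $b_0=0$ and $b_t=\lambda c_t$. The values will lie in $[0,2V]$. Dividing all bids and values by $2V$ at the end puts them in $[0,1]$ and does not change the equilibria.

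In the {\em reference distribution}, bidder $i$ bids $b_t$ with probability $\lambda m_{it}$ for each slot $t$, and bids $0$ otherwise. A star on $G$ or $H$ refers to this distribution. For a link $\ell=(i,s,s')$, let
\[
G_\ell=\Pr[i\text{ bids at most }b_s],\qquad w_\ell=G_\ell/G^*_\ell .
\]
For a wire, $w_\ell$ will be the value of the wire. We give each link a {\em range} $[w_\ell^-,w_\ell^+]$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{source }0&\text{the single point }1+\lambda^5\\
\text{source }p\geqslant1&[1,\ 1+\lambda^5]\\
\text{wire }e_j&[1-\lambda^4,\ 1+\lambda^4]\\
\text{equation }q_j&[1-\rho_j,\ 1+\rho_j],\quad\text{where }\rho_j=10^{M-j+1}\lambda^2\\
\text{test }r_p&[1-\lambda^2,\ 1+\lambda^2]
\end{array}
\]

Bidder $i$ has the following types: the value $0$, an {\em anchor} for each of her slots, and a {\em mover} for each of her links. This makes at most six types. An anchor has the anchor value of its slot. The mover of $\ell=(i,s,s')$ has the value
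\[
v_\ell=\frac{b_{s'}H^*_i(s')-b_sH^*_i(s)}{H^*_i(s')-H^*_i(s)},
\]
which makes it indifferent between $s$ and $s'$ under the reference distribution. Since $H^*_i(s')-H^*_i(s)=\lambda(a_i(s')-a_i(s))+O^*(\lambda^2)$, Lemma \ref{lem:score} gives $v_\ell=\theta+O^*(\lambda)$. So $v_\ell$ lies between the anchor values of $s$ and $s'$.

The value $0$ has probability $1-\lambda\sum_tm_{it}$. The other probabilities are fixed by two requirements for each link $\ell$. The types below its mover have total probability $G^*_\ell w^-_\ell$, and the mover has probability $G^*_\ell(w^+_\ell-w^-_\ell)$. Source $0$ has no mover, as that probability is zero. Thus a mover has probability $O^*(\lambda^2)$, and the anchor of slot $t$ has probability $\lambda m_{it}+O^*(\lambda^2)>0$. The auction can be written down in polynomial time.

Call a profile {\em regular} if the value $0$ always bids $0$, each anchor bids in its slot, and each mover bids in the two slots of its link. Regular profiles are monotone and free of overbidding. They correspond to the choices of one number $w_\ell$ from each range. The mover of $\ell$ uses its lower slot with probability $(w_\ell-w^-_\ell)/(w^+_\ell-w^-_\ell)$. Define the {\em gain} of $\ell=(i,s,s')$ by
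\[
\Lambda_\ell=\log\frac{H_i(s')}{H_i(s)}-\log\frac{H^*_i(s')}{H^*_i(s)} .
\]

\begin{lemma}\label{lem:regular}
A profile is an equilibrium if and only if it is regular and every link $\ell$ satisfies
\begin{equation}\label{eq:rule}
\Lambda_\ell>0\ \Rightarrow\ w_\ell=w^-_\ell,\qquad\qquad\Lambda_\ell<0\ \Rightarrow\ w_\ell=w^+_\ell .
\end{equation}
\end{lemma}
\begin{proof}
Consider an equilibrium, and take the highest bid used by a type of value $0$. This bid wins with positive probability, because all other bidders may have value $0$. Hence it is $0$. A type of positive value $v$ earns at most $v/2$ by bidding $0$, and at least $v(1-O^*(\lambda))$ by bidding $b_1$. So it does not bid $0$.

Now consider any profile in which exactly the types of value $0$ bid $0$. Let $\Delta_i(t)$ be the probability that $i$ is an anchor and bids $b_t$, minus the probability of her anchor for slot $t$ (zero if she has none). Then $\sum_t\Delta_i(t)=0$, and $i$ bids $b_t$ with probability $\lambda m_{it}+\Delta_i(t)+O^*(\lambda^2)$. Two or more bidders bid above $0$ with probability $O^*(\lambda^2)$. So, for every slot $t$ and every positive value $v$ of bidder $i$,
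\begin{equation}\label{eq:lin}
\frac{(v-b_t)H_i(t)}{v}=C_i+\lambda\Big(a_i(t)-\frac{c_t}{v}\Big)+E_i(t)+O^*(\lambda^2),
\end{equation}
where $C_i$ does not depend on $t$, and
\[
E_i(t)=\frac12\sum_{j\neq i}\sum_u\sgn(t-u)\Delta_j(u).
\]
Since $\sgn$ is odd, $\sum_i\sum_t\Delta_i(t)E_i(t)=0$. This is the familiar cancellation in zero-sum games.

Suppose that the profile is an equilibrium. For each anchor and each slot $t$ other than its own, subtract (\ref{eq:lin}) at its own slot from (\ref{eq:lin}) at $t$. Multiply by the probability that the bidder is this anchor and bids $b_t$. Each product is non-negative. Let $W$ be the sum of these probabilities. When we add all the products, the terms $E_i$ contribute $\sum_i\sum_t\Delta_i(t)E_i(t)=0$. Therefore
\[
0\leqslant\big(-\lambda\gamma+O^*(\lambda^2)\big)W ,
\]
and so $W=0$. Every anchor bids in its slot.

In any profile of the kind considered with $W=0$, all $E_i$ vanish. Then (\ref{eq:lin}) shows that each anchor strictly prefers its own slot, and that each mover strictly prefers both slots of its link to all other slots. So every equilibrium is regular. Moreover, a regular profile is an equilibrium exactly when each mover chooses correctly between its two slots. By the choice of $v_\ell$, the ratio of its utilities at $s'$ and at $s$ is $\exp(\Lambda_\ell)$. This gives (\ref{eq:rule}).
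\end{proof}

\subsection{The Equilibria}

We now compute the gains in a regular profile. Put
\[
\sigma=\frac{1-2\lambda}{2-2\lambda},\qquad\tau=\frac{1-\lambda}{2-4\lambda},\qquad\tilde\tau=\frac{1-\lambda}{2-5\lambda},\qquad\delta=\tilde\tau-\tau\geqslant\frac\lambda4 .
\]
The numbers $\sigma,\tau,\tilde\tau$ lie in $[1/3,2/3]$. For an equation $q$ put $y_q=-\log w_q$, and for a wire $e$ put $\pi_e=-\Lambda_e$. By (\ref{eq:rule}), a nonzero $\Lambda_q$ sends $y_q$ to the end of its range that has the same sign. A positive $\pi_e$ sends $w_e$ to the top of its range, and a negative $\pi_e$ sends it to the bottom.

Let $J$ be the matrix of the derivatives $\partial\Gamma_q/\partial\log w_e$ at the point where all wires equal $1$, taken with parameter $\tau$ in the ordinary splitters and $\tilde\tau$ in the special ones. A junction has entries $1$. A splitter with parameter $\alpha$ has the rows $(\alpha-1,-1,0)$ and $(-\alpha,0,-1)$ in the columns $I,L,R$. All nonzero entries have absolute value in $[1/3,1]$.

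\begin{lemma}\label{lem:gain}
The following hold in every regular profile.
\begin{itemize}
\item[(a)] For each equation $q$ we have $\Lambda_q=\Gamma_q$ exactly, with parameter $\sigma$ in all splitters.
\item[(b)] For each wire $e$ we have $\pi_e=-\sum_qJ_{qe}\,y_q+O^*(\lambda^4)$. Moreover, $\pi_e$ depends on $y_q$ only if $e$ occurs in $q$, and it is then strictly monotone in $y_q$.
\end{itemize}
\end{lemma}
\begin{proof}
At a slot of her own, a bidder can tie with at most one rival. So (\ref{eq:H}) is a product with one factor for each rival $j$. The factor is $G_\ell$ if the slot is strictly inside a link $\ell$ of $j$. It is a constant if the slot is before or after all slots of $j$. If $j$ shares the slot, it is the average of her factors just before and just after the slot.

(a) Between the two slots of a junction's bidder, only the factors of the junction's wires change. Each goes from a constant to $G_e$. This gives (\ref{eq:junc}). For a splitter's bidder, the winning probabilities at positions $1$, $3$ and $5$ are proportional to
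\[
G_LG_IG_R,\qquad G_R\cdot\frac{1+G_I}{2},\qquad1 .
\]
Since $G^*_I=1-2\lambda$, we have $(1+G_I)/(1+G^*_I)=1-\sigma+\sigma w_I$. This gives (\ref{eq:split}).

(b) No two wires share a slot. So another wire $e'$ contributes $0$ or $\pm\log w_{e'}$ to $\pi_e$, and these contributions add up to $O^*(\lambda^4)$. The head slot of $e$ is inside the link of a junction $q$ exactly when $e$ belongs to $q$, and then $q$ contributes $-y_q$. The only other contribution comes from the bidder of the splitter of $e$, at the tail slot of $e$. Let $q,q'$ be her links. She contributes $y_q$ if $e=L$ and $y_{q'}$ if $e=R$. If $e=I$, she contributes
\[
-\log\big((1-\alpha)w_q+\alpha w_{q'}\big)=(1-\alpha)y_q+\alpha y_{q'}+O^*(\lambda^4),
\]
where $\alpha=G^*_{q'}/(G^*_q+G^*_{q'})$. Here $G^*_q=1-(\kappa+1)\lambda$ and $G^*_{q'}=1-\lambda$. So $\alpha=\tau$ for an ordinary splitter and $\alpha=\tilde\tau$ for a special one.
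\end{proof}

\begin{lemma}\label{lem:push}
The following hold in every regular profile.
\begin{itemize}
\item[(a)] If $y_{q_j}$ is at an end of its range, then $\pi_{e_j}$ has the sign of $-J_{q_je_j}\,y_{q_j}$.
\item[(b)] Suppose that $\pi_{e_j}=0$ for all $j$. If $y_{r_p}$ is at an end of its range, then $\pi_p$ has the sign of $y_{r_p}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The wire $e_j$ occurs in $q_j$ and in at most two other equations. These are later equations or tests, so their ranges are at least ten times narrower. In Lemma \ref{lem:gain}(b), the term of $q_j$ has absolute value at least $0.3\rho_j$. The other terms and the error add up to less than $0.25\rho_j$.

(b) Split the rows of $J$ into $E=\{q_j\}$ and $T=\{r_p\}$, and split the columns into the sources $S$ and $A=\{e_j\}$. The block $J_{EA}$ is triangular with diagonal entries of absolute value at least $1/3$. So the entries of its inverse are $O^*(1)$. By implicit differentiation,
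\[
F=J_{TS}-J_{TA}J_{EA}^{-1}J_{ES}
\]
is the derivative of the outputs with respect to the sources, at $X=0$, in the evaluation with parameters $\tau$ and $\tilde\tau$. By Lemma \ref{lem:gadgets}, the $p$-th output of this evaluation is $1+Q_p(X)-\delta X_p$. The derivative of $Q_p$ vanishes at $0$. Hence the row of $F$ for $r_p$ has the entry $-\delta$ in column $p$ and zeros elsewhere.

Since $\pi_A=0$, Lemma \ref{lem:gain}(b) gives $y_E=-(J_{EA}^{-1})^{\top}J_{TA}^{\top}\,y_T+O^*(\lambda^4)$. Substituting this in the formula for the sources gives $\pi_S=-F^{\top}y_T+O^*(\lambda^4)$, that is,
\[
\pi_p=\delta\,y_{r_p}+O^*(\lambda^4).
\]
If $y_{r_p}$ is at an end of its range, the first term has absolute value at least $\lambda^3/5$.
\end{proof}

Given a profile, let $z_p$ be the probability with which the mover of source $p$ uses its lower slot, for $1\leqslant p\leqslant N$.

\begin{theorem}\label{thm:red}
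{\sc Quadratic Kernel} $\leq_P$ {\sc First-Price}. The vectors $z$ of the equilibria of the auction are exactly the solutions of the instance.
\end{theorem}
\begin{proof}
In a regular profile, $w_0=1+\lambda^5$ and $w_p=1+\lambda^5z_p$. Let $w^\circ$ be the evaluation of the network at these source values, with parameter $\sigma$ in all splitters. Then $w^\circ_{e_j}=1+O^*(\lambda^5)$, which is in the interior of the range of $e_j$. Lemma \ref{lem:gadgets} with $\alpha=\beta=\sigma$ gives
\begin{equation}\label{eq:out}
w^\circ_{o_p}=1+\lambda^{10}P_p(z).
\end{equation}

Consider an equilibrium. We show by induction on $j$ that $w_{e_j}=w^\circ_{e_j}$. Suppose that this holds for the earlier wires and that $w_{e_j}>w^\circ_{e_j}$. By Lemma \ref{lem:gain}(a), the gain of $q_j$ has the sign of $J_{q_je_j}$. So $y_{q_j}$ is at the end of its range with this sign. Lemma \ref{lem:push}(a) now gives $\pi_{e_j}<0$. Hence $w_{e_j}=1-\lambda^4<w^\circ_{e_j}$, a contradiction. The case $w_{e_j}<w^\circ_{e_j}$ is symmetric.

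Every $w_{e_j}$ is therefore interior, and so $\pi_{e_j}=0$ for all $j$. Suppose that $P_p(z)>0$. By (\ref{eq:out}), the test $r_p$ has positive gain, so $y_{r_p}$ is at the top of its range. Lemma \ref{lem:push}(b) gives $\pi_p>0$, and hence $z_p=1$. In the same way, $P_p(z)<0$ implies $z_p=0$. So $z$ is a solution.

Conversely, let $z$ be a solution, and set the wires to $w^\circ$. Then every $q_j$ has gain zero. Given any values $y_{r_p}$ in their ranges, we solve $\pi_{e_j}=0$ for $y_{q_j}$, in the order $j=M,\dots,1$. By Lemmas \ref{lem:gain}(b) and \ref{lem:push}(a), each step has a unique solution in the range of $y_{q_j}$, and it does not disturb the earlier steps. The solution depends continuously on the $y_{r_p}$.

It remains to choose the $y_{r_p}$. If $P_p(z)\neq0$, put $y_{r_p}$ at the end of its range that has the sign of $P_p(z)$. Then $\pi_p$ has this sign too, by Lemma \ref{lem:push}(b), which agrees with the value of $z_p$. For each remaining $p$, the same lemma shows that $\pi_p$ has opposite signs at the two ends of the range of $y_{r_p}$, whatever the other coordinates are. By the Poincar\'e--Miranda theorem, we can choose these coordinates so that all the remaining $\pi_p$ vanish. Now (\ref{eq:rule}) holds for every link, and Lemma \ref{lem:regular} shows that the profile is an equilibrium.
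\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:kernel} and Theorem \ref{thm:red} give {\sc 3-Nash} $\leq_P$ {\sc Quadratic Kernel} $\leq_P$ {\sc First-Price}. In both reductions the solutions project onto the solutions of the previous problem. Membership in FIXP is Lemma \ref{lem:member}.
\end{proof}

\section{Related Problems}

\subsection{Locating an Equilibrium}

An approximate equilibrium is a profile with small regret, and it need not be close to any equilibrium. The next problem asks for closeness.

\begin{framed}
\noindent{\sc Near First-Price} : Given an auction and $\epsilon>0$, find a rational vector within $\ell_\infty$ distance $\epsilon$ of an equilibrium.
\end{framed}

Etessami and Yannakakis \cite{ey} studied the same problem for three-player games. With $\epsilon$ written in binary, it is complete for $\mathrm{FIXP}_a$, the class of such approximation problems for FIXP. For every fixed $\epsilon<1/2$, the square-root sum problem and {\sc PosSLP} reduce to it. ({\sc PosSLP} asks whether an arithmetic circuit computes a positive integer.) Neither problem is known to be in NP.

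\begin{corollary}
{\sc Near First-Price} is $\mathrm{FIXP}_a$-complete. For every fixed $\epsilon<1/2$, it is at least as hard as the square-root sum problem and {\sc PosSLP}.
\end{corollary}
\begin{proof}
The projection in Theorem \ref{thm:main} does not increase $\ell_\infty$ distances. Membership follows from Lemma \ref{lem:member}.
\end{proof}

\subsection{Equilibria with Bounds}

\begin{framed}
\noindent{\sc Bounded First-Price} : Given an auction and a list of pairs of a type and a bid, decide whether some equilibrium gives each listed pair probability at most $1/2$.
\end{framed}

Recall that $\exists\mathbb{R}$ is the class of problems reducible to the existential theory of the reals. Schaefer and \v{S}tefankovi\v{c} \cite{ss} proved that it is $\exists\mathbb{R}$-complete to decide whether a three-player game has a Nash equilibrium with all probabilities at most $1/2$.

\begin{corollary}
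{\sc Bounded First-Price} is $\exists\mathbb{R}$-complete.
\end{corollary}
\begin{proof}
Hardness holds because the projection in Theorem \ref{thm:main} is onto. For membership, the circuit of Lemma \ref{lem:member} turns the equilibrium conditions into a system of polynomial equations and inequalities of polynomial size.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that finite first-price auctions with independent private values and uniform tie-breaking encode arbitrary three-player games exactly. Conflicting beliefs, correlation and special tie-breaking rules are not needed for FIXP-hardness. We close with three questions.

\begin{itemize}
\item Does FIXP-hardness hold for piecewise constant densities? Our equations are exact because each is enforced by a single atom.
\item Does it hold when the number of bids is fixed? Our auctions use more bids than there are wires.
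\item Does it hold for three or four equally likely values per bidder? Our types have exponentially small probabilities.
\end{itemize}

\end{document}
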